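# Nearly Exponential Accuracy for One-Bit Quantization of Harmonic Frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the low frequencies of a bounded vector in $\mathbb R^N$ can be matched by those of a vector of signs. On the real line, Sigma-Delta ($\Sigma\Delta$) quantization solves the analogous problem with error exponentially small in the oversampling factor $\lambda$. On the circle, boundary terms have limited the known rate to $N^{-2}$. We prove that the error on the circle can be made as small as $\exp(-c\lambda/\log^5N)$ whenever $\lambda\ge C\log^{10}N$, apart from an unavoidable constant offset of size at most $1/N$. This is optimal up to the logarithms. More generally, we determine the optimal exponent for harmonic frames of any finite abelian group, up to logarithmic factors, in terms of Galois orbits of frequencies. Applications include halftoning on the torus, sums of roots of unity, and low-rank matrix recovery.

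**Index Terms.** Quantization, one-bit, exponential accuracy, harmonic frames, lattices, low-rank

## I. Introduction

Let $f$ be a real trigonometric polynomial of degree at most $K$ with $\|f\|_\infty\le\mu<1$. For $N>2K$, it is recovered from its samples $y_j=f(2\pi j/N)$ by the low-pass filter
$$f(t)=\frac1N\sum_{j=0}^{N-1}y_jD_K\Big(t-\frac{2\pi j}N\Big),\qquad D_K(t)=\sum_{|\omega|\le K}e^{i\omega t}.\tag{1}$$
A one-bit quantizer replaces $y$ by some $q\in\{\pm1\}^N$. We write $f_q$ for the result of this replacement in (1). In the language of frames, we quantize a harmonic frame expansion and reconstruct with the canonical dual.

The mean of $f_q$ lies on a grid of spacing $2/N$, so a constant offset of size $1/N$ cannot be avoided. The question is how small the rest of $f-f_q$ can be. Counting the available sign vectors shows that the decay is at best exponential in the oversampling factor $\lambda=N/(2K)$.

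### A. Background and prior work

For bandlimited functions on the line, Daubechies and DeVore [1] constructed stable one-bit $\Sigma\Delta$ schemes of every order. Güntürk [2] obtained the error $e^{-c\lambda}$, and the constant was improved in [3].

The finite-dimensional theory has not matched this. Benedetto, Powell and Yılmaz [4], [5] obtained the rates $N^{-1}$ and, in certain cases, $N^{-2}$. Lammers, Powell and Yılmaz [6] showed that raising the order of the scheme does not give the expected improvement with the canonical dual.

Faster rates have come from changing the problem. Krahmer, Saab and Ward [7] reached $e^{-c\sqrt\lambda}$ with tailored frames or Sobolev duals. Lybrand and Saab [8] proved the same root-exponential rate for low-rank matrices, and obtained an exponential relation between rate and distortion after a second encoding of the bits. Chou and Güntürk [9] achieved exponential accuracy with beta duals, which give different bits exponentially different weights. Each of these methods gives up the symmetry of (1), where all bits play the same role.

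Problem (1) itself was studied by Graf, Krahmer and Krause-Solberg [10]. The state of a $\Sigma\Delta$ scheme does not close up after one turn around the circle. They showed that a constant offset repairs this for orders one and two, giving the rate $N^{-2}$, and they left higher orders open. Krahmer and Lupoli [11] treated the two-dimensional torus using rank-one lattices. They obtained $N^{-1}$ for square pixels and $N^{-2}$ for elongated ones. We know of no better rates in either setting.

For $K=1$ the problem concerns sums of roots of unity. The pigeonhole principle gives very small nonzero sums when $N$ is prime; see [12], [13] for this subject. It does not give sums close to a prescribed point.

### B. Contributions

We show that if $\lambda\ge C(1-\mu)^{-4}\log^{10}N$, then every $f$ as above admits signs $q$ and a constant $|\gamma|\le1/N$ with
$$\|f-\gamma-f_q\|_\infty\le\exp\Big(-\frac{c(1-\mu)^2\lambda}{\log^5N}\Big).$$
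No arithmetic condition on $N$ is needed. For fixed bandwidth, this replaces $N^{-2}$ by $\exp(-cN/\log^5N)$. It also passes the root-exponential rate of [7], [8], with no change of dual and no second encoding.

Our main result, Theorem 8, covers arbitrary frequency sets in finite abelian groups. Together with Theorem 9, it identifies the optimal exponent up to logarithmic factors. On the torus, for example, the optimal error is $\exp(-N^{1-o(1)})$ on the square-pixel lattices of [11], but only $\exp(-N^{1/2+o(1)})$ on Cartesian grids.

The proof has three steps.

1. Symmetry controls the determinants of a lattice attached to the problem, even after coordinates are erased.
2. This control and the reverse Minkowski theorem [14] show that a sparse random set of coordinates can cancel the error using moderately large integers.
3. A comparison inequality trades these few large digits for binary digits on all coordinates.

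The result has two limitations. We do not remove the logarithms from the exponent. Also, although reconstruction is the linear filter (1), we prove only that good signs exist and give no efficient way to find them.

## II. Preliminaries

### A. Notation

The letters $c,C$ denote positive absolute constants, and logarithms are natural. Let $G$ be an abelian group of order $N$. We write $e_j$ for the standard basis of $\mathbb R^G$, $\mathbf 1$ for the all-ones vector, and $\Sigma(x)=\sum_jx_j$. For $T\subset G$, we identify $\mathbb R^T$ with the vectors supported on $T$, and write $x_T$ for the restriction of $x$ to $T$.

Fix a nonempty set $\Omega$ of nontrivial characters of $G$, closed under conjugation. Let $V\subset\mathbb R^G$ consist of the real vectors in its span, and let $P$ be the orthogonal projection onto $V$. Set
$$d=|\Omega|=\dim V,\qquad \lambda=N/d.$$
Let $P^+$ be the orthogonal projection onto $V^+=V\oplus\mathbb R\mathbf 1$. Then $\|P^+e_j\|_2^2=(d+1)/N\le2/\lambda$ for every $j$.

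**Definition 1.** The *Galois orbit* of a character $\chi$ is $\{\chi^a:\gcd(a,N)=1\}$. The *arithmetic oversampling factor* of $\Omega$ is
$$\kappa=\min_{\mathcal O}\frac{|\mathcal O|}{|\mathcal O\cap\Omega|},$$
where $\mathcal O$ ranges over the orbits that meet $\Omega$.

A character of order $n$ has an orbit of size $\varphi(n)$, where $\varphi$ is Euler's function. Summing over orbits gives $\kappa\le\lambda$.

Suppose that $W\subset\mathbb R^G$ is translation invariant and spanned by rational vectors. Its complexification is then spanned by a union of orbits. Hence
$$PW\subset W,\qquad \dim(V\cap W)\le\frac{\dim W}{\kappa}.\tag{2}$$

### B. Preliminaries on lattices

Let $A$ be a lattice in a Euclidean space. We write $\det A$ for its covolume in its span, with $\det\{0\}=1$. A sublattice $B$ is *primitive* if $B=A\cap\operatorname{span}B$. In that case, $A/B$ denotes the projection of $A$ onto the orthogonal complement of $B$, and $\det(A/B)=\det A/\det B$.

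We use the following part of the theory of Stuhler and Grayson [15]; see also [14]. Any two sublattices satisfy
$$\det(B\cap B')\,\det(B+B')\le\det B\,\det B'.\tag{3}$$
The determinant attains a minimum over the sublattices of $A$, and minimizers are primitive. By (3), the sum of two minimizers is a minimizer. There is therefore a largest one, which we call the *core* $B(A)$. Define
$$\Delta(A)=\log\det(A/B(A)),\qquad \Psi(A)=\Delta(A)+\operatorname{rank}(A/B(A)).$$
These objects have three properties.

- **(a)** $\Delta(A)$ is the maximum of $\log\det(A/B)$ over primitive $B$. In particular $\Delta(A)\ge0$, and $\Psi(A)<1$ implies $\Delta(A)=0$.
- **(b)** Every sublattice of $A/B(A)$ has determinant at least one.
- **(c)** Isometries of $A$ preserve $B(A)$, and $A\subset A'$ implies $B(A)\subset B(A')$.

Only the last assertion needs an argument. Put $B=B(A)$ and $B'=B(A')$. Since $\det(B\cap B')\ge\det B$, inequality (3) gives $\det(B+B')\le\det B'$. Thus $B+B'=B'$.

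**Theorem 2** (Regev and Stephens-Davidowitz [14, Theorem 1.2]). *Let $L$ be a lattice of rank $n$ whose sublattices all have determinant at least one. If $t\ge10(\log n+2)$, then $\sum_{u\in L}e^{-\pi t^2\|u\|^2}\le3/2$.*

The usual smoothing argument for discrete Gaussians turns this into a rounding statement.

**Lemma 3.** *Let $A$ have rank at most $N$, where $N\ge2$, and suppose that $\Delta(A)=0$. Fix $x\in\operatorname{span}A$ and at most $2N$ linear functionals of norm at most one. There is $w\in A+x$ at which all these functionals have absolute value at most $C\log^{3/2}N$.*

*Proof.* The primitive sublattices of the dual lattice $A^*$ are the duals of the quotients $A/B$. By (a), Theorem 2 applies to $A^*$ with $t=10(\log N+2)$. Poisson summation then gives
$$\frac12\le\frac{\det A}{t^{\operatorname{rank}A}}\sum_{w\in A+x'}e^{-\pi\|w\|^2/t^2}\le\frac32\qquad\text{for all }x'\in\operatorname{span}A.$$
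Choose $w\in A+x$ with probability proportional to $e^{-\pi\|w\|^2/t^2}$. Completing the square yields $\mathbb Ee^{\langle u,w\rangle}\le3e^{t^2\|u\|^2/(4\pi)}$. Each functional therefore exceeds $s$ in absolute value with probability at most $6e^{-\pi s^2/t^2}$. Take $s=t\sqrt{\log(12N)}$ and apply a union bound. ∎

### C. The lattices of a harmonic frame

In this subsection and in Lemma 6, we assume that the parameters $k$ and $\varepsilon$ satisfy
$$\kappa\ge3,\qquad k\ge100,\qquad e^{-\kappa}\le\varepsilon\le1,\qquad \log(N/\varepsilon)+8\le\lambda/k^2.\tag{4}$$
Up to logarithms, $k$ will be the size of the digits and $\varepsilon$ the accuracy. For $T\subset G$, let
$$A_T=\{z\in\mathbb Z^T:\Sigma(z)=0\},\qquad H_T=\operatorname{span}A_T.$$
We use two Euclidean norms on $\mathbb R^G$:
$$\|z\|^2=\frac{\|z\|_2^2}{k^2}+\frac{\|Pz\|_2^2}{\varepsilon^2},\qquad \|z\|_\circ^2=\frac{\|z\|_2^2}{25^2}+\frac{16\|Pz\|_2^2}{\varepsilon^2}.$$
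They satisfy $\|z\|\le\|z\|_\circ/4$ and $\|z\|_2\le25\|z\|_\circ$. Lattice quantities refer to the first norm unless they carry the subscript $\circ$.

The next lemma bounds the damage caused by erasing coordinates. Its second step is Shearer's inequality [16] for a submodular function. Spreading a global bound evenly over coordinates by transitivity is also central to [17].

**Lemma 4** (Erasures). *Every nonempty $S\subset G$ satisfies $\Delta_\circ(A_S)\le(N-|S|)/k^2$.*

*Proof.* We first treat $S=G$. Let $B$ be the core of $A_G$ for $\|\cdot\|_\circ$. It is translation invariant by (c). Let $W$ be its standard orthogonal complement in $H_G$. Then $W$ is rational and invariant. By (2), it is also the orthogonal complement for $\|\cdot\|_\circ$.

The lattice $A_G/B$ is generated by the projections onto $W$ of the vectors $e_i-e_j$. Its standard determinant is at most $2^{\dim W/2}$, by Hadamard's inequality. The form $\|\cdot\|_\circ^2$ has matrix $25^{-2}(I+10^4\varepsilon^{-2}P)$. Using (2), we get
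$$\Delta_\circ(A_G)\le\dim W\left(\log\frac{\sqrt2}{25}+\frac{\log(1+10^4\varepsilon^{-2})}{2\kappa}\right).$$
The first term in parentheses is below $-2.8$. By (4), the second is below $2.6$. Hence $\Delta_\circ(A_G)=0$.

For general $S$, put $\Phi(S)=\min_{B\subset A_S}\log\det_\circ B$. This function is translation invariant and vanishes at $\emptyset$. It is submodular by (3), because $A_S\cap A_{S'}=A_{S\cap S'}$ and $A_S+A_{S'}\subset A_{S\cup S'}$.

Enumerate $G$ as $j_1,\dots,j_N$, and set $\alpha_i=\Phi(\{j_1,\dots,j_i\})-\Phi(\{j_1,\dots,j_{i-1}\})$. Submodularity gives $\Phi(S)\ge\sum_{j_i\in S}\alpha_i$. Averaging over the translates of $S$ yields
$$\Phi(S)\ge\frac{|S|}N\Phi(G)=\frac{|S|}N\log\det{}_\circ A_G.\tag{5}$$

Let $\Pi_S$ be the standard orthogonal projection onto $H_S$. The standard determinant of $A_S$ is $\sqrt{|S|}$, so
$$u(S):=\log\det{}_\circ A_S+|S|\log25=\log\big(25\sqrt{|S|}\big)+\tfrac12\log\det(I+10^4\varepsilon^{-2}P\Pi_SP).$$
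This expression increases with $S$. Moreover, $u(G)\le d(\log(N/\varepsilon)+8)\le N/k^2$. By (5),
$$\Delta_\circ(A_S)=\log\det{}_\circ A_S-\Phi(S)\le u(S)-\frac{|S|}Nu(G)\le\frac{N-|S|}{k^2}.\qquad∎$$

We now show that adding a typical coordinate decreases $\Psi$ by a definite proportion.

**Lemma 5** (Adding a coordinate). *Let $T\subset G$ be nonempty. Suppose that for each $j\notin T$ there is $a\in\mathbb R^T$ with $\|a\|_2\le1$ and $P^+a=P^+e_j$. Then the numbers $g_j=\Psi(A_T)-\Psi(A_{T\cup\{j\}})$ are nonnegative, and*
$$\sum_{j\notin T}g_j\ge\frac{k^2}{3\cdot10^4}\,\Psi(A_T).$$

*Proof.* Orthogonality refers to $\|\cdot\|$. Let $B=B(A_T)$, let $E$ be its orthogonal complement in $H_T$, and let $\pi:\mathbb R^G\to E$ be the orthogonal projection. Put $\bar A=\pi A_T=A_T/B$ and $r=\dim E$.

Fix $i_0\in T$ and set $f_j=e_j-e_{i_0}$ for $j\notin T$. Let $\xi_j$ be a shortest vector in the coset $\pi f_j+\bar A$. Define
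$$h_j=\operatorname{dist}(f_j,H_T),\qquad \ell_j=\min\{1,\ k^2\|\xi_j\|^2/2\}.$$
For $a$ as in the hypothesis, $e_j-a$ lies in $f_j+H_T$ and is annihilated by $P$. Hence $h_j\le\sqrt2/k<e^{-2}$.

*Step 1: $g_j\ge\ell_j/3$.* For a suitable unit vector $\nu$ orthogonal to $H_T$,
$$A_{T\cup\{j\}}/B=\bar A+\mathbb Z(\xi_j+h_j\nu).$$
By (c), $L=B(A_{T\cup\{j\}})/B$ is a sublattice of this lattice. The definition of $\Psi$ gives
$$g_j=\log(\det L/h_j)+\operatorname{rank}L-1.$$
There are three cases.

- If $L\subset E$, then $\det L\ge1$ by (b). So $g_j\ge\log(1/h_j)-1\ge1$.
- If $L\not\subset E$ and $\operatorname{rank}L\ge2$, then $\det L\ge h_j\det(L\cap E)\ge h_j$, again by (b). So $g_j\ge1$.
- Otherwise, $L$ is generated by $v+m(\xi_j+h_j\nu)$ with $v\in\bar A$ and an integer $m\ge1$. If $m\ge2$, then $g_j\ge\log2$. If $m=1$, the choice of $\xi_j$ gives
$$g_j\ge\tfrac12\log(1+\|\xi_j\|^2/h_j^2)\ge\tfrac12\log(1+\ell_j)\ge\ell_j/3.$$

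*Step 2: $\sum_{j\notin T}\ell_j\ge10^{-4}k^2\Psi(A_T)$.* Let $J=\{j\notin T:\ell_j<1\}$ and $S=T\cup J$. Define
$$\psi:(H_S,\|\cdot\|_\circ)\to(E,\|\cdot\|),\qquad \psi(z)=\pi z-\sum_{j\in J}z_j\xi_j.$$
This map agrees with $\pi$ on $A_T$, and it sends $f_j$ into $\bar A$ for each $j\in J$. Thus $\psi(A_S)=\bar A$.

Let $s_1,\dots,s_r$ be the nonzero singular values of $\psi$. The quotient of $A_S$ by $A_S\cap\ker\psi$ has determinant $\det\bar A/\prod_i s_i$ for $\|\cdot\|_\circ$. By (a),
$$\Delta_\circ(A_S)\ge\Delta(A_T)-\sum_i\log s_i.\tag{6}$$

The first term of $\psi$ has rank at most $r$ and operator norm at most $1/4$. The second has squared Hilbert–Schmidt norm at most $625\sum_J\|\xi_j\|^2$. Therefore
$$\sum_is_i^2\le\frac r8+1250\sum_{j\in J}\|\xi_j\|^2.$$
Since $\log s\le-\frac32+4s^2$ for all $s>0$, it follows that
$$\sum_i\log s_i\le-r+5000\sum_{j\in J}\|\xi_j\|^2=-r+\frac{10^4}{k^2}\sum_{j\in J}\ell_j.$$
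Combining this with (6) and Lemma 4 gives
$$\Psi(A_T)\le\frac{N-|S|}{k^2}+\frac{10^4}{k^2}\sum_{j\in J}\ell_j\le\frac{10^4}{k^2}\sum_{j\notin T}\ell_j,$$
because $\ell_j=1$ outside $S$. The two steps prove the lemma. ∎

### D. Preliminaries on probabilistic tools

We use two standard tail bounds.

- **Matrix Chernoff** [18]. Let $Y_j$ be independent positive semidefinite $n\times n$ matrices of norm at most $L$, with $\sum_j\mathbb EY_j=\alpha I$. Then $\sum_jY_j\succeq(\alpha/2)I$ except with probability at most $ne^{-\alpha/(8L)}$.
- **Bernstein** [19]. Let $x$ have independent centered coordinates of subexponential norm at most $L$. For $u\ne0$ and $t\ge1$, we have $\mathbb P(|\langle u,x\rangle|\ge tL\|u\|_2)\le2e^{-ct}$.

A *$\delta$-random subset* contains each element independently with probability $\delta$. The next lemma is a lattice analogue of Karger's sampling theorem for matroids [20].

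**Lemma 6** (Sampling). *Assume (4), and suppose that $\delta:=10^6k^{-2}\log N\le1/2$. With probability at least $0.9$, a $\delta$-random set $T\subset G$ satisfies $\Delta(A_T)=0$ and*
$$\Gamma_T:=\sum_{j\in T}(P^+e_j)(P^+e_j)^{\top}\succeq\frac\delta4I\quad\text{on }V^+.\tag{7}$$

*Proof.* First observe that if (7) holds, then for any $x\in\mathbb R^G$ the formula
$$a_j=\langle u_j,x\rangle,\qquad u_j=\Gamma_T^{-1}P^+e_j\qquad(j\in T)\tag{8}$$
defines $a\in\mathbb R^T$ with $P^+a=P^+x$ and $\|a\|_2^2\le(4/\delta)\|P^+x\|_2^2$. By (4), $\delta\lambda\ge8\cdot10^6\log N$. Taking $x=e_j$ therefore shows that (7) implies the hypothesis of Lemma 5.

Write $T=T_0\cup T_1$, where $T_0,T_1$ are independent $\delta'$-random sets and $(1-\delta')^2=1-\delta$. Then $\delta'\ge\delta/2$. By the matrix Chernoff bound, $T_0$ satisfies (7) except with probability $Ne^{-\delta\lambda/32}<0.01$. Condition on such a $T_0$. Lemma 5 applies to all its supersets.

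The lattice $A_{T_0}$ is generated by vectors of norm at most $2/\varepsilon$. Hadamard's inequality and (4) give $\Psi(A_{T_0})\le N(1+\log(2/\varepsilon))\le N^2$.

Realize $T_1$ as an initial segment of a uniformly random ordering of $G$, with an independent binomial length. Add the elements of this ordering to $T_0$ one at a time. At each step, every element outside the current set comes next with probability at least $1/N$. By Lemma 5, after $\lceil\delta N/4\rceil$ steps,
$$\mathbb E\Psi\le N^2\exp\Big(-\frac{k^2\delta}{12\cdot10^4}\Big)\le N^{-6}.$$
Thus $\Psi<1$ at that time except with probability $N^{-6}$, and $\Psi$ never increases afterwards. Chebyshev's inequality gives $|T_1|\ge\delta N/4$ except with probability $8/(\delta N)<0.01$. Property (a) finishes the proof. ∎

Our last tool says that a free binary digit is at least as useful as a digit that is usually frozen but occasionally has a large range. The proof replaces one coordinate at a time, as in Lindeberg's method. The comparison of pivotal probabilities is in the spirit of Aizenman and Grimmett [21].

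**Lemma 7** (Trading large digits for bits). *Let $Y$ be finite, let $Z\subset\mathbb Z^Y$ be arbitrary, and let $R$ be a positive integer. Take the following independent objects:*

- *$\zeta\in\mathbb Z^Y$, with independent coordinates and $\mathbb P(\zeta_j=n)\propto e^{-|n|/R}$;*
- *$b\in\{0,1\}^Y$, with independent coordinates whose means lie in $[\eta,1-\eta]$;*
- *a $\rho$-random set $T\subset Y$.*

*If $e(2R+1)\rho\le\eta$, then*
$$\mathbb P\big(\zeta+\{0,1\}^Y\text{ meets }Z\big)\ \ge\ \mathbb P\big(\zeta+b+\{-R,\dots,R\}^T\text{ meets }Z\big).$$

*Proof.* Both events say that a product of independent random intervals $I_j\subset\mathbb Z$ meets $Z$. Given all intervals except $I_j$, the event says that $I_j$ meets a fixed set $U\subset\mathbb Z$. It therefore suffices to prove the inequality for one coordinate.

Let $\partial U$ be the set of $n$ such that exactly one of $n,n+1$ lies in $U$. Put $\alpha=\mathbb P(\zeta_j+b_j\in U)$ and $\beta=\mathbb P(\zeta_j\in\partial U)$. The left side equals
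$$\alpha+\mathbb P(\zeta_j\in\partial U,\ \zeta_j+b_j\notin U)\ge\alpha+\eta\beta.$$
If $\zeta_j+b_j$ is outside $U$ but within distance $R$ of it, then $\zeta_j+m\in\partial U$ for some integer $|m|\le R$. Each of these $2R+1$ events has probability at most $e\beta$. The right side is thus at most $\alpha+\rho e(2R+1)\beta\le\alpha+\eta\beta$. ∎

## III. Reconstruction Error Guarantees

We now prove the main result. The input may be any bounded vector; it need not lie in $V^+$.

**Theorem 8** (One-bit quantization of harmonic frames). *There are absolute constants $c_0,C_0>0$ with the following property. Let $0<\mu<1$ and suppose that*
$$\lambda\ge C_0(1-\mu)^{-4}\log^{10}N.\tag{9}$$
*Then for every $y\in[-\mu,\mu]^G$ there is $q\in\{\pm1\}^G$ with $|\Sigma(y-q)|\le1$ and*
$$\|P(y-q)\|_2\le N\exp\left(-\min\Big\{\kappa,\ \frac{c_0(1-\mu)^2\lambda}{\log^5N}\Big\}\right).$$

*Proof.* Taking $C_0$ large forces $N$ to be large. Put $p=(\mathbf 1+y)/2$ and $\eta=(1-\mu)/2$, and let $n$ be an integer nearest to $\Sigma(p)$. If $\kappa<3$, any $q$ with $n$ positive entries works, since $2\sqrt N\le Ne^{-3}$. Assume from now on that $\kappa\ge3$.

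*Parameters.* Let $C_*$ be the constant of Lemma 3. Set
$$k^2=\frac{C_1\log^5N}{(1-\mu)^2},\qquad \delta=\frac{10^6\log N}{k^2},\qquad R=\lceil2C_*k\log^{3/2}N\rceil,\qquad \varepsilon=e^{-\min\{\kappa,\,\lambda/(2k^2)\}}.$$
We have $R\delta\le C(1-\mu)/\sqrt{C_1}$. Fix the absolute constant $C_1$ so that $k\ge100$, $\delta\le1/2$ and $2e(2R+1)\delta\le\eta$. Put $c_0=1/(2C_1)$, so that the desired error bound is $N\varepsilon$.

Condition (9) now reads $\lambda\ge C_0k^4/C_1^2$. For large $C_0$, it implies (4). It also makes $\delta\sqrt\lambda/\log N$ larger than any prescribed absolute constant.

*Splitting the problem.* Partition $G$ into $Y_1,Y_2$ by independent fair coin tosses. As a function of the partition, choose integers $n_1,n_2$ with $n_1+n_2=n$ and $|n_i-\Sigma(p_{Y_i})|\le2$. Independently, draw $\zeta\in\mathbb Z^G$ as in Lemma 7. Put $\zeta^1=\zeta$ and $\zeta^2=-\zeta$.

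Let $\mathcal E_i$ be the event that some $b^i\in\{0,1\}^{Y_i}$ satisfies
$$\Sigma(b^i+\zeta^i)=n_i,\qquad \|P(b^i+\zeta^i-p_{Y_i})\|_2\le N\varepsilon/4.\tag{10}$$
If both events occur, the two perturbations cancel. The vector $q=2(b^1+b^2)-\mathbf 1$ then satisfies
$$|\Sigma(y-q)|=2|\Sigma(p)-n|\le1,\qquad \|P(y-q)\|_2\le N\varepsilon.$$
It suffices to show that $\mathbb P(\mathcal E_i)\ge0.8$. Since $\zeta$ is symmetric, the two cases have the same proof. We take $i=1$ and write $Y=Y_1$.

*Solving with a few large digits.* Given $Y$, draw $b\in\{0,1\}^Y$ with independent coordinates of means $p_j$, and draw a $2\delta$-random set $T\subset Y$. Take these independent of each other and of $\zeta$. Unconditionally, $T$ is a $\delta$-random subset of $G$. It therefore satisfies the conclusions of Lemma 6 with probability at least $0.9$. Condition on such a pair $(Y,T)$, and put
$$x=p_Y-b-\zeta+\tau\mathbf 1,\qquad \tau=\frac{n_1-\Sigma(p_Y)}N.$$
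Then $\Sigma(x)=n_1-\Sigma(b+\zeta)$ is an integer.

Define $a\in\mathbb R^T$ by (8), so that $Pa=Px$ and $\Sigma(a)=\Sigma(x)$. By (7), $\|u_j\|_2\le6/(\delta\sqrt\lambda)$. The coordinates of $x-\tau\mathbf 1$ are independent and centered, with subexponential norm at most $CR$. Also $\|\tau\mathbf 1\|_2\le1$. Bernstein's inequality and a union bound show that, with probability at least $0.9$,
$$\|a\|_\infty\le\frac{CR\log N}{\delta\sqrt\lambda}\le\frac R2.$$

The set $\{z-a:z\in\mathbb Z^T,\ \Sigma(z)=\Sigma(a)\}$ is a coset of $A_T$ in $H_T$. The functionals $w\mapsto w_j/k$ and $w\mapsto(Pw)_j/\varepsilon$ have norm at most one for $\|\cdot\|$. Lemma 3 therefore gives $z\in\mathbb Z^T$ with
$$\Sigma(z)=\Sigma(x),\qquad \|z\|_\infty\le R,\qquad \|P(z-x)\|_2\le C_*\varepsilon\sqrt N\log^{3/2}N\le N\varepsilon/4.$$
Recall that $P\mathbf 1=0$. We have shown that, with probability at least $0.8$, condition (10) holds with $b+z$ in place of $b^1$ for some $z\in\{-R,\dots,R\}^T$.

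*Passing to bits.* Condition now only on $Y$ and $\zeta_{Y_2}$. Apply Lemma 7, with $\rho=2\delta$, to the fixed set
$$Z=\big\{v\in\mathbb Z^Y:\ \Sigma(v+\zeta_{Y_2})=n_1,\ \ \|P(v+\zeta_{Y_2}-p_Y)\|_2\le N\varepsilon/4\big\}.$$
The event on the left in that lemma is $\mathcal E_1$. The event on the right is the one just estimated. Averaging over $Y$ and $\zeta_{Y_2}$ gives $\mathbb P(\mathcal E_1)\ge0.8$. ∎

The appearance of $\kappa$ is necessary. Define the optimal worst-case error
$$\mathcal D(\Omega,\mu)=\sup_{\|y\|_\infty\le\mu}\ \min_{q\in\{\pm1\}^G}\|P(y-q)\|_2.$$

**Theorem 9** (Lower bounds). *We have*
$$\mathcal D(\Omega,\mu)\ge\mu\max\{2^{-\lambda},\ (3N^{3/2})^{-\kappa}\}.$$
*This remains true if the supremum is restricted to $y\in V$ with $\|y\|_2\le\mu$.*

*Proof.* Let $\mathcal D'$ be the restricted supremum. The $2^N$ balls of radius $\mathcal D'$ around the points $Pq$ cover the ball of radius $\mu$ in $V$. Comparing volumes gives the first bound.

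For the second, let the orbit $\mathcal O$ attain $\kappa$. Let $W$ be the space of real vectors in its span, with orthogonal projection $P_W$. The entries $\sum_{\chi\in\mathcal O}\chi(i-j)$ of $NP_W$ are rational algebraic integers, hence integers. Each coordinate of $P_Wq$ thus lies in $N^{-1}\mathbb Z\cap[-\sqrt N,\sqrt N]$.

A vector of $W$ is determined by some fixed set of $|\mathcal O|$ coordinates. So $P_Wq$ takes at most $(3N^{3/2})^{|\mathcal O|}$ values, and the same holds for the projection of $q$ onto $V\cap W$. This space has dimension $|\mathcal O|/\kappa$. Comparing volumes in it gives the second bound. ∎

Since $\kappa\le\lambda$, the two theorems show that under (9),
$$\frac{c(1-\mu)^2\kappa}{\log^5N}-\log N\ \le\ \log\frac1{\mathcal D(\Omega,\mu)}\ \le\ C\kappa\log N+\log\frac1\mu.$$

We return to the circle.

**Corollary 10** (The circle). *Suppose that $\lambda=N/(2K)$ satisfies (9). For every real trigonometric polynomial $f$ of degree at most $K$ with $\|f\|_\infty\le\mu$, there are signs $q$ and a constant $|\gamma|\le1/N$ such that*
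$$\|f-\gamma-f_q\|_\infty\le\exp\Big(-\frac{c(1-\mu)^2\lambda}{\log^5N}\Big).$$
*If the mean of $f$ lies in $1+(2/N)\mathbb Z$, one can take $\gamma=0$.*

*Proof.* Take $G=\mathbb Z/N\mathbb Z$ with the frequencies $1\le|\omega|\le K$. For $n\mid N$, the $\varphi(n)$ characters of order $n$ form one orbit. Their frequencies are multiples of $N/n$, so at most $2Kn/N$ of them lie in $\Omega$. Hence
$$\kappa\ge\lambda\min_{n\mid N}\frac{\varphi(n)}n=\lambda\,\frac{\varphi(N)}N\ge\frac{c\lambda}{\log N}.$$
By (9), the prefactor $N$ in Theorem 8 can be absorbed into the exponent. Thus for every $y\in[-\mu,\mu]^N$, that theorem gives signs with
$$\|P(y-q)\|_2\le\exp\big(-c(1-\mu)^2\lambda/\log^5N\big).\tag{11}$$
Apply this to the samples of $f$, and set $\gamma=\Sigma(y-q)/N$. The polynomial $f-\gamma-f_q$ has mean zero and sample vector $P(y-q)$. By Parseval and Cauchy–Schwarz, its supremum norm is at most $\lambda^{-1/2}\|P(y-q)\|_2$.

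Under the last hypothesis, $\Sigma(y-q)$ is an even integer of absolute value at most one. It is therefore zero. ∎

*Remark 1.* Given $w\in\mathbb C$ with $|w|\le N/4$, take $K=1$ and $y_j=(2/N)\operatorname{Re}(\bar we^{2\pi ij/N})$ in (11). For every sufficiently large $N$, we obtain signs with
$$\Big|\,w-\sum_{j=0}^{N-1}q_je^{2\pi ij/N}\Big|\le\exp(-cN/\log^5N).$$
So the signed sums of the $N$th roots of unity fill this whole disc at a nearly exponentially small scale.

In two dimensions, the optimal rate depends strongly on the sampling pattern.

**Corollary 11** (The torus). *Fix $K\ge1$ and $\mu\in(0,1)$. Let $\Omega$ consist of the characters induced on a sampling group by the nonzero integer frequencies in $[-K,K]^2$. As $M\to\infty$:*

1. *On the rank-one lattice $\{2\pi(j,Mj)/N\}$ with $N=M^2+1$, we have $\mathcal D(\Omega,\mu)=\exp(-N^{1-o(1)})$.*
2. *On the Cartesian grid with $N=M^2$ points, we have $\mathcal D(\Omega,\mu)=\exp(-N^{1/2+o(1)})$.*

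*Proof.* For $M>2K$ the induced characters are distinct and nontrivial, so $d=(2K+1)^2-1$ is fixed. Recall that $\varphi(n)=n^{1-o(1)}$.

In the first case, the frequency $\omega$ gives a character of order $N/g$, where $g=\gcd(N,\omega_1+M\omega_2)$. Since
$$(\omega_1+M\omega_2)(\omega_1-M\omega_2)\equiv\omega_1^2+\omega_2^2\pmod N,$$
we have $g\le2K^2$. Thus $\kappa=N^{1-o(1)}$.

In the second case, all orders lie between $M/K$ and $M$, so $\kappa=N^{1/2+o(1)}$. Theorems 8 and 9 give both conclusions. ∎

Finally, we apply (11) in the setting of [8]. Let $\mathcal M:\mathbb R^{n_1\times n_2}\to\mathbb R^N$ be a linear map whose matrix has i.i.d. sub-Gaussian entries of mean zero and variance one. Write $\sigma_s(X)_*$ for the nuclear-norm distance from $X$ to the matrices of rank at most $s$. Let $P$ be the projection of Corollary 10.

**Corollary 12** (Low-rank recovery). *There are constants $c_1,C_2,C_3>0$, depending only on the sub-Gaussian parameter, with the following property. Suppose that $d=2K\ge C_2s\max\{n_1,n_2\}$ and that (9) holds with $\mu=1/2$. Then the following holds with probability at least $1-2e^{-c_1d}$.*

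*Let $X$ and $e$ satisfy $\|e\|_\infty\le\nu$ and $\|\mathcal M(X)+e\|_\infty\le1/2$. Let $q$ be given by (11) for $y=\mathcal M(X)+e$, and let $\beta$ be the right side of (11). Every solution $\hat X$ of*
$$\min_Z\|Z\|_*\quad\text{subject to}\quad\|P(\mathcal M(Z)-q)\|_2\le\beta+\nu\sqrt N$$
*satisfies*
$$\|\hat X-X\|_F\le C_3\Big(e^{-c\lambda/\log^5N}+\frac{\sigma_s(X)_*}{\sqrt s}+\sqrt\lambda\,\nu\Big).$$

*Proof.* Let the rows of $U$ be an orthonormal basis of $V$. The restricted isometry lemma in [8, Section II] applies to any fixed matrix with orthonormal rows. With the stated probability, it gives
$$\tfrac34\|Z\|_F^2\le\tfrac1d\|U\mathcal M(Z)\|_2^2\le\tfrac54\|Z\|_F^2\qquad\text{whenever }\operatorname{rank}Z\le s.$$
For such an operator, nuclear-norm minimization with a valid noise bound $\theta$ has error at most $C(\theta+\sigma_s(X)_*/\sqrt s)$ [22]. Here $X$ is feasible and $\theta=(\beta+\nu\sqrt N)/\sqrt d$. ∎

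*Remark 2.* The quantizer in Corollary 12 does not depend on $\mathcal M$, and the noise and approximation terms are those of [8]. The quantization term improves on the root-exponential rate once $\lambda$ is a large multiple of $\log^{10}N$. Unlike a beta dual, the decoder uses only the lowest Fourier coefficients of the bit stream.

## References

[1] I. Daubechies and R. DeVore, "Approximating a bandlimited function using very coarsely quantized data," *Ann. of Math.* 158 (2003).

[2] C. S. Güntürk, "One-bit sigma-delta quantization with exponential accuracy," *Comm. Pure Appl. Math.* 56 (2003).

[3] P. Deift, C. S. Güntürk and F. Krahmer, "An optimal family of exponentially accurate one-bit sigma-delta quantization schemes," *Comm. Pure Appl. Math.* 64 (2011).

[4] J. J. Benedetto, A. M. Powell and Ö. Yılmaz, "Sigma-Delta quantization and finite frames," *IEEE Trans. Inform. Theory* 52 (2006).

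[5] J. J. Benedetto, A. M. Powell and Ö. Yılmaz, "Second-order Sigma-Delta quantization of finite frame expansions," *Appl. Comput. Harmon. Anal.* 20 (2006).

[6] M. Lammers, A. M. Powell and Ö. Yılmaz, "Alternative dual frames for digital-to-analog conversion in sigma-delta quantization," *Adv. Comput. Math.* 32 (2010).

[7] F. Krahmer, R. Saab and R. Ward, "Root-exponential accuracy for coarse quantization of finite frame expansions," *IEEE Trans. Inform. Theory* 58 (2012).

[8] E. Lybrand and R. Saab, "Quantization for low-rank matrix recovery," arXiv:1709.09803.

[9] E. Chou and C. S. Güntürk, "Distributed noise-shaping quantization: II. Classical frames," in *Excursions in Harmonic Analysis*, vol. 5, 2017.

[10] O. Graf, F. Krahmer and S. Krause-Solberg, "One-bit Sigma-Delta modulation on the circle," arXiv:1911.07647.

[11] F. Krahmer and A. Lupoli, "Towards digital halftoning on closed manifolds," arXiv:2609.17276.

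[12] G. Myerson, "How small can a sum of roots of unity be?" *Amer. Math. Monthly* 93 (1986).

[13] S. V. Konyagin and V. F. Lev, "On the distribution of exponential sums," *Integers* 0 (2000), A01.

[14] O. Regev and N. Stephens-Davidowitz, "A reverse Minkowski theorem," *Ann. of Math.* 199 (2024); arXiv:1611.05979.

[15] D. R. Grayson, "Reduction theory using semistability," *Comment. Math. Helv.* 59 (1984).

[16] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, "Some intersection theorems for ordered sets and graphs," *J. Combin. Theory Ser. A* 43 (1986).

[17] S. Kudekar, S. Kumar, M. Mondelli, H. D. Pfister, E. Şaşoğlu and R. Urbanke, "Reed–Muller codes achieve capacity on erasure channels," *IEEE Trans. Inform. Theory* 63 (2017).

[18] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.* 12 (2012).

[19] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

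[20] D. R. Karger, "Random sampling and greedy sparsification for matroid optimization problems," *Math. Programming* 82 (1998).

[21] M. Aizenman and G. Grimmett, "Strict monotonicity for critical points in percolation and ferromagnetic models," *J. Stat. Phys.* 63 (1991).

[22] T. T. Cai and A. Zhang, "Sharp RIP bound for sparse signal and low-rank matrix recovery," *Appl. Comput. Harmon. Anal.* 35 (2013).
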